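# Distinct ergodization time scales in the long-range network of weakly nonintegrable maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the normal modes of the nonlinear unitary circuit of Malishava and Flach at weak nonlinearity $g$, in the thermodynamic limit. Simulations suggested that this long-range network thermalizes on a single time scale, the Lyapunov time. We prove that it has at least two. For wave numbers $k\asymp\sqrt g$, the variance of finite time averages drops by a fraction of order $\min(1,g^2T^{4/3})$ at every averaging time $T\ge2$. The ergodization time is therefore $T_E\asymp g^{-3/2}$. For every fixed $k\neq0$ we obtain instead $T_E\gtrsim g^{-5/3}/\log(1/g)$. At fixed $k$ we also prove $T_E\lesssim g^{-2}$ along a set of couplings with relative gaps $O(\sqrt g)$. No random phase approximation or ergodic hypothesis is used.

**A weak nonlinearity couples every normal mode of a lattice to all the others. One may expect all modes to lose their memory on a common time scale, fixed by the strength of chaos. We show that this fails in the unitary circuit used to classify weakly nonintegrable thermalization. Long waves travel together and interact for a long time, and their ergodization time can be determined up to a constant factor. Waves of a fixed wavelength survive longer, by a factor that diverges at the integrable limit.**

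## I. INTRODUCTION

Since the work of Fermi, Pasta, Ulam and Tsingou (FPUT), the slow actions of a nearly integrable lattice have served as the standard probe of thermalization. Recent studies sort such lattices by how the perturbation connects the actions [1–3]. Weak coupling between sites gives a short-range network (SRN) of local observables. Weak nonlinearity gives a long-range network (LRN) of extended observables (EOs).

Malishava and Flach [1] simulated both limits in a nonlinear unitary circuit. In the LRN they measured the ergodization time $T_E$ of the mode $k=\pi/2$ and found it comparable to the Lyapunov time $T_\Lambda$. They concluded that this class has only one diverging time scale. Later numerical work extended the classification to disordered and quasiperiodic circuits [4].

The rigorous literature concerns other models. For weakly coupled chains, De Roeck and Huveneers proved that local energies stay frozen longer than any power of the inverse coupling [5]. For weak nonlinearity, Maiocchi, Bambusi and Carati showed that packets of FPUT modes persist for times of order $g^{-1}$ in the thermodynamic limit [6]. The kinetic time $g^{-2}$ has been reached in dimension $d\ge4$ for equilibrium lattice correlations [7], and in $d\ge3$ for the continuum Schrödinger equation [8]. In one dimension, Vassilev and Wu control the FPUT chain almost up to time $g^{-4/3}$, with $g$ a negative power of the system size [9]. These one-dimensional results stop before the actions change by a finite fraction. Strongly mode-dependent rates are known at the level of the FPUT kinetic equation [10].

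In this work we treat the circuit of Ref. [1] itself, with the infinite size limit taken at fixed $g$. We obtain matching upper and lower bounds for long waves, up to and beyond a finite drop of the variance. We then show that modes of fixed wave number are parametrically slower.

Several tools are borrowed. Chaos expansions with degree-dependent weights come from stochastic lattice gases and the Burgers equation [11]. Weights that measure the distance from resonance go back to Bourgain [12]. Our bound $T_E\lesssim g^{-2}$ makes quantitative a familiar idea, that fluctuations dephase an oscillation whose frequency depends on the state [13]. The main new step is a screening argument for pairs of waves with opposite momenta.

## II. MODEL AND METHODS

### A. Setup

Sites are $x=(j,\alpha)$, with cell index $j$ and $\alpha\in\{A,B\}$. Fix $0<\theta<\pi/2$ and write $\mathsf s=\sin\theta$, $\mathsf c=\cos\theta$. One time step is

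$$\psi_x(t+1)=e^{ig|\varphi_x|^2}\varphi_x,\qquad \varphi=W\psi(t),\tag{1}$$

where the real orthogonal map $W$ is

$$\varphi_j^A=\mathsf c^2\psi_j^A+\mathsf s^2\psi_{j+1}^A+\mathsf{cs}(\psi_j^B-\psi_{j-1}^B),$$
$$\varphi_j^B=\mathsf c^2\psi_j^B+\mathsf s^2\psi_{j-1}^B+\mathsf{cs}(\psi_{j+1}^A-\psi_j^A).$$

The initial amplitudes are independent complex Gaussians with $\mathbb E|\psi_x|^2=1$. This measure is invariant. It is the ensemble of Ref. [1] without the final rescaling of the total norm.

Throughout, $g>0$ is small and $\delta=\sqrt g$. Constants in $\lesssim$ and $\asymp$ depend only on $\theta$ unless stated otherwise. For momenta and frequencies, $|p|$ is the distance to $2\pi\mathbb Z$. The *bracket* $[p]$ is the distance to $\pi\mathbb Z$.

### B. Integrable limit

On waves with $k=2q$, the map $W$ acts as

$$1-2\mathsf s^2\sin^2q+2i\mathsf s\sin q\begin{pmatrix}\mathsf s\cos q&\mathsf ce^{-iq}\\ \mathsf ce^{iq}&-\mathsf s\cos q\end{pmatrix}.$$

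Let $u(q)$ be the unit vector along $\big(\mathsf s\cos q+\sqrt{1-\mathsf s^2\sin^2q},\ \mathsf ce^{iq}\big)$. It is smooth, with $u(-q)=\bar u(q)$ and $u(q+\pi)\perp u(q)$. The modes $e_q(x)=e^{2iqj}u_\alpha(q)$, $q\in\mathbb R/2\pi\mathbb Z$, cover both bands and have eigenvalues $e^{i\omega(q)}$, where

$$\omega(q)=2\arcsin(\mathsf s\sin q).\tag{2}$$

The dispersion is odd and satisfies $\omega(q+\pi)=-\omega(q)$. Its inflection points are $q=0,\pi$, that is $k=0$.

### C. Finite time averages

On a ring of $N$ sites put $c_q=(N/2)^{-1/2}\sum_x\bar e_q(x)\psi_x$. Let $\sigma^2(T)$ be the variance of $T^{-1}\sum_{t=0}^{T-1}|c_q(t)|^2$. We send $N\to\infty$ first, with the allowed momenta tending to $q$.

At fixed $t$, the amplitude $c_q(t)$ is a normalized sum of variables with finite range of dependence. By the central limit theorem and phase symmetry it converges, with all moments, to a circular Gaussian process. Denote its covariance by $\Gamma(t)=\mathbb E\,\bar c_q(0)c_q(t)$. Then

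$$R_q(T):=\lim_{N\to\infty}\frac{\sigma^2(T)}{\sigma^2(1)}=\frac1{T^2}\sum_{t,t'=0}^{T-1}|\Gamma(t-t')|^2.\tag{3}$$

Ref. [1] averages $|c_q|$ rather than $|c_q|^2$. The Laguerre expansion then replaces $|\Gamma|^2$ by $\sum_{j\ge1}a_j|\Gamma|^{2j}$, with $a_j\ge0$, $\sum a_j=1$ and $\sum ja_j<\infty$. This multiplies $1-R_q$ by a factor between one and a constant, so our results hold for both choices.

Write $\Gamma(t)=e^{i(\omega(q)+2g)t}\int e^{i\nu t}d\mu(\nu)$ with a probability measure $\mu$. In terms of the Fejér kernel $\mathcal F_T(\nu)=|T^{-1}\sum_{t<T}e^{i\nu t}|^2$ we have $R_q=\iint\mathcal F_T(\nu-\nu')\,d\mu\,d\mu$. Hence, for $T\ge2$,

$$1-R_q(T)\asymp\iint\min(1,T^2|\nu-\nu'|^2)\,d\mu\,d\mu\lesssim\int\min(1,T^2|\nu|^2)\,d\mu.\tag{4}$$

### D. Evolution

Consider local square integrable observables of charge one, meaning $f(e^{i\vartheta}\psi)=e^{i\vartheta}f(\psi)$. Complete them to a Hilbert space with the product $\langle f,f'\rangle=\sum_je^{-2iqj}\mathbb E\,\bar ff'_j$, where $f'_j$ is the translate by $j$ cells. The mode is the unit vector $\phi=\sum_\alpha\bar u_\alpha(q)\psi_0^\alpha$.

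We use the Wick expansion [14]. Set $a_x=\partial/\partial\psi_x$ and $b_x=\partial/\partial\bar\psi_x$, so that $\psi_x=a_x^\dagger+b_x$. Put $a^\dagger(p)=\sum_x\bar e_p(x)a_x^\dagger$, and likewise for $b$.

A vector of degree $n=2m+1$ has $m+1$ quanta of type $a$ and $m$ of type $b$. It is given by a kernel $F(p_1,\dots,p_n)$ on the set $\sum p_i\equiv q\pmod\pi$. Its squared norm is at most $(m+1)!\,m!\int|F|^2$, with equality for kernels symmetric within each type. Integrals below include this factor and the sum over degrees.

After removing the phase $e^{i(\omega(q)+2g)}$, one time step is the unitary operator

$$U=e^{i\Omega}e^{igL},\qquad \Omega=\sum_i\omega(p_i)-\omega(q).\tag{5}$$

The measure $\mu$ is the spectral measure of $U$ in $\phi$. The generator $L=\sum_x(|\psi_x|^2-2)(\psi_xa_x-\bar\psi_xb_x)$ splits as $L^++L^0+L^-$, where $L^-=(L^+)^*$ and

$$L^+=\sum_x\big(a_x^{\dagger2}b_x^\dagger a_x-b_x^{\dagger2}a_x^\dagger b_x\big),\qquad L^0=\sum_x\big(a_x^{\dagger2}a_x^2-b_x^{\dagger2}b_x^2\big).\tag{6}$$

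Both terms conserve momentum modulo $\pi$ and involve the same smooth amplitude

$$I(p_1,p_2;p,p')=\sum_\alpha u_\alpha(p_1)u_\alpha(p_2)\bar u_\alpha(p)\bar u_\alpha(p').\tag{7}$$

- $L^0$ replaces a pair $(p,p')$ of equal type by $(p_1,p_2)$, with amplitude $\pm2I(p_1,p_2;p,p')$.
- $L^+$ replaces a *parent* $p$ by $p_1,p_2$ of its own type and $p_3$ of the other type, with amplitude $\pm I(p_1,p_2;p,-p_3)$.

The sign is $+$ for type $a$ and $-$ for type $b$. Summing over the choice of quanta and accounting for the factorials costs a factor $O(n^2)$ in norm, for each of $L^\pm$ and $L^0$. The same holds with symmetric weights, because symmetrization is a contraction.

Let $\chi_z$ be the spectral projection of $U$ onto $|\nu|\le z$. From now on $\Psi=\chi_z\Psi$ is a unit vector and $\Psi'=e^{-i\Omega}\Psi$. For $F$ with finitely many degrees, Taylor's formula for $e^{igL}$ gives

$$\langle(U-1)F,\Psi\rangle=\langle(1-e^{-i\Omega}+igL)F,\Psi'\rangle+O(g^2\|n^4F\|).\tag{8}$$

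The left side is at most $z\|F\|$ in modulus.

The force on the mode is $\xi=L\phi=L^+\phi$. Put $\beta(z)=\|\chi_ze^{i\Omega}\xi\|=\sup_\Psi|\langle\xi,\Psi'\rangle|$. Taking $F=\phi$ in (8) yields

$$\Big(\int_{|\nu|\le z}|e^{i\nu}-1|^2d\mu\Big)^{1/2}=g\beta(z)+O(g^2).\tag{9}$$

### E. Time scales

For a fixed threshold $\varepsilon>0$, the ergodization time $T_E(q)$ is the first $T$ with $R_q(T)\le1-\varepsilon$. It marks the end of the plateau of $\sigma^2(T)$.

## III. EXPECTED RESULTS

This section is heuristic and is not used in the proofs.

A window of width $\delta$ around an inflection point carries a norm density of order $\delta$. Its nonlinear frequency is $g\delta$, while its dispersion in the moving frame is $\delta^3$. They balance at $\delta=\sqrt g$, on the time scale $g^{-3/2}$. Away from the inflection points one expects a time near $g^{-2}$.

There is an obstacle to a perturbative proof. Since $\omega(p)+\omega(-p)=0$, all pairs of zero total momentum resonate with each other, as in Yang's pairing [15]. Each dyadic range of pair momenta between $g$ and $\sqrt g$ then produces an error as large as the effect we seek. However, the interaction within such a pair is strong compared with its dispersion, and it suppresses the creation of the pair. Appendix B turns this screening into an identity.

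## IV. ANALYTICAL RESULTS

### A. Time scales

**Theorem 1.** *Let $g$ be small and $\sqrt g\le[q]\le2\sqrt g$. For all $T\ge2$,*

$$1-R_q(T)\asymp\min(1,\,g^2T^{4/3}).\tag{10}$$

*The upper bound holds for all $[q]\ge\sqrt g$.*

**Theorem 2.** *Fix $q\notin\pi\mathbb Z$ and put $\ell=\log(1/g)$. For small $g$ and all $T\ge2$, with a constant depending on $q$,*

$$1-R_q(T)\lesssim\ell^2\,(g^2T+g^{10/3}T^2).\tag{11}$$

**Theorem 3.** *Fix $q\notin\pi\mathbb Z$ and $\epsilon>0$. There is a constant $C$ with the following property. For every small $g$, some coupling in $[g,\,g+Cg^{3/2}]$ has $R_q(T)\le\frac12+\epsilon$ for all $T\ge Cg^{-2}$.*

For every sufficiently small fixed threshold $\varepsilon$, Theorems 1 and 2 give, as $g\to0$,

$$T_E(\sqrt g)\asymp\varepsilon^{3/4}g^{-3/2},\qquad T_E(\pi/4)\gtrsim\frac{\varepsilon^{1/2}g^{-5/3}}{\log(1/g)}.$$

Here $q=\pi/4$ is the mode $k=\pi/2$ of Ref. [1]. The ratio of the two times diverges at least as $g^{-1/6}/\log(1/g)$. Thus no function of $g$, and in particular not $T_\Lambda$, is comparable to both.

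Theorem 1 rests on an estimate for the exact dynamics. To each configuration $(p_1,\dots,p_n)$ we attach the following *distances*:

- $[p_i]$ for each quantum;
- $[p_i+p_j]$ for each pair of equal type;
- $(\delta[p_i+p_j])^{1/2}$ for each pair of opposite type.

Let $D$ be the minimum of $\delta$ and all these distances. Define

$$\lambda=n^6z,\qquad \rho=\lambda\delta/D,\qquad r=\rho+|\Omega|.\tag{12}$$

**Proposition.** *There is a constant $\kappa$ such that, for all $q$, all $z\ge\kappa\delta^3$ and all $F$ with finitely many degrees,*

$$|\langle L^+F,\Psi'\rangle|\lesssim\|n^3r^{1/3}F\|,\tag{13}$$

$$g\,|\langle LF,\Psi'\rangle|\lesssim(\delta^3/z)^{1/2}\,\|(\rho r)^{1/2}F\|.\tag{14}$$

The proof is in Appendix B. The resonance integrals (A1)–(A4) are derived in Appendix A.

### B. Long waves: proof of Theorem 1

*Upper bound.* If $[q]\ge\delta$, then $r=z$ on $\phi$, and (13) gives $\beta(z)\lesssim z^{1/3}$. By (9) and a dyadic sum,

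$$\int_{|\nu|\le z}|\nu|^2d\mu\lesssim g^2z^{2/3},\qquad \mu(|\nu|>z)\lesssim g^2z^{-4/3}\qquad(z\ge\kappa\delta^3).\tag{15}$$

Insert this in (4) with $z=1/T$. If $1/T<\kappa\delta^3$, the upper bound in (10) is trivial.

*Lower bound.* Let $[q]\le2\delta$. Take $z$ below a small constant and above a large multiple of $\delta^3$. Consider the configurations

$$(p_1,p_2,p_3)=(q+x_1,\ q+x_2,\ -q-x_1-x_2),\qquad x_1,x_2\in[z^{1/3},2z^{1/3}].$$

On this set $D=\delta$, and $|\Omega|\lesssim z$ by (A1). The amplitude (7) equals $\sum_\alpha|u_\alpha(q)|^4+O(z^{1/3})$, so its modulus is at least $1/4$. Let $f$ be the normalized restriction of $e^{i\Omega}\xi$ to the set. Then $\langle e^{i\Omega}\xi,f\rangle\gtrsim z^{1/3}$.

Apply (8) and (14) with any $\nu\ge z$ in place of $z$. Since $r\lesssim\nu$ on the support of $f$, we obtain $\|\chi_\nu(U-1)f\|\lesssim(z\nu)^{1/2}$. Therefore

$$\|(\chi_\nu-\chi_{\nu/2})f\|\lesssim(z/\nu)^{1/2}.$$

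Decomposing the overlap into dyadic spectral ranges gives, for any $\kappa_1\ge1$,

$$z^{1/3}\lesssim\beta(\kappa_1z)+\sum_{\nu=2^j\kappa_1z,\ j\ge1}\nu^{1/3}(z/\nu)^{1/2}\lesssim\beta(\kappa_1z)+\kappa_1^{-1/6}z^{1/3}.$$

Choose $\kappa_1$ large and rename $\kappa_1z$ as $z$. By (9), the first inequality in (15) can be reversed on an interval $\kappa_2\delta^3\le z\le z_1$, where $\kappa_2$ and $z_1$ are constants.

Subtract the upper bound (15) at $\epsilon_1z$, for a small constant $\epsilon_1$, and enlarge $\kappa_2$. This gives

$$\mu(\epsilon_1z<|\nu|\le z)\gtrsim g^2z^{-4/3},\qquad \mu(|\nu|\le\epsilon_1z/2)\ge\tfrac12 .$$

These two sets are separated by $\epsilon_1z/2$. Hence (4) implies

$$1-R_q(T)\gtrsim g^2z^{-4/3}\min(1,T^2z^2).$$

Choosing the point $z\in[\kappa_2\delta^3,z_1]$ nearest to $1/T$ completes the proof. ∎

### C. Fixed wave number: proof of Theorem 2

Constants now depend on $q$. By (4), (9) and the monotonicity of $\beta$, it suffices to show

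$$\beta(z)\lesssim\ell\sqrt z\qquad\text{for }z\ge g^{4/3}.\tag{16}$$

Let $H$ have degree at most five, and let $\nu\ge\max(z,g)$. Using (8) with $F=(\nu+1-e^{-i\Omega})^{-1}H$ gives

$$|\langle H,\Psi'\rangle|\lesssim\nu\,\|(\nu+|\Omega|)^{-1}H\|.\tag{17}$$

For $z\ge g$, take $H=\xi$ and $\nu=z$. Then (A4) proves (16).

For $g^{4/3}\le z\le g$ we include the pair interaction exactly. In degree three put

$$\mathcal K=z+1-e^{-i\Omega}+igL^0,\qquad F=\mathcal K^{-1}\xi .$$

The real part of $\mathcal K$ is at least $z$, so $\|\mathcal K^{-1}\|\le1/z$. Equations (17) and (A3), with $\nu=g$, give $|\langle L^+F,\Psi'\rangle|\lesssim g^{1/3}\|F\|$. Thus (8) yields

$$\beta(z)\lesssim z\|F\|+g\|L^-F\|.\tag{18}$$

The operator $\mathcal K$ preserves $p_3$. Set $Q'=q-p_3$, so that the pair momentum $Q=p_1+p_2$ is $Q'$ or $Q'+\pi$. Let $F_{Q'}$ and $\xi_{Q'}$ be the kernels at fixed $Q'$.

By (7), $L^0=S^*S$ and $\xi_{Q'}=S^*\eta$ with $|\eta|\lesssim1$. Here the bounded map $S$ has two components, proportional to $\int\bar u_\alpha(p_1)\bar u_\alpha(p_2)F_{Q'}$. The matrix $G=S(z+1-e^{-i\Omega})^{-1}S^*$ satisfies

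$$\|G\|\lesssim\mathcal N(Q'):=\sum_{Q=Q',\,Q'+\pi}\int\frac{dp_1}{z+|\Omega|}.$$

By (A4), $\int\mathcal N\,dQ'\lesssim\ell^2$. We also have the pointwise bound $\mathcal N\lesssim z^{-1/2}+\ell/|Q'|$, as follows.

- If $|Q|$ is not small, use (A2).
- If $|Q|$ is small and $Q=Q'+\pi$, then $\Omega=-2\omega(q)+O(|Q|)$ is bounded away from zero.
- If $|Q|$ is small and $Q=Q'$, use (A1). Its two zeros in $p_1$ are well separated.

Consequently $g\|G\|\le1/2$ unless $|Q'|\lesssim g\ell$. Outside this exceptional range, $SF_{Q'}=(1+igG)^{-1}G\eta$ is $O(\mathcal N)$. Moreover,

$$z\|F_{Q'}\|^2\le\mathrm{Re}\,\langle F_{Q'},\xi_{Q'}\rangle\lesssim\mathcal N.$$

In the exceptional range put $P=z/(g\ell)$. Let $\zeta$ be one half of the average of $a^\dagger(p_1)a^\dagger(Q'-p_1)$ over $|p_1-q|\le P$. Then $\|\zeta\|\lesssim P^{-1/2}$, and $L^0\zeta=\xi_{Q'}+O(P)$ by (7). On its support $|\Omega|\lesssim z$. It follows that

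$$\mathcal K\zeta=ig\,\xi_{Q'}+O(gP+zP^{-1/2}).$$

Applying $\mathcal K^{-1}$ gives $\|F_{Q'}\|^2\lesssim\ell/(gz)$.

Integrating over both ranges, we find

$$\|F\|^2\lesssim\ell^2/z,\qquad \|L^-F\|\lesssim\int|SF_{Q'}|\,dQ'\lesssim\ell^2\sqrt{g/z}.$$

Substitution in (18) proves (16). ∎

### D. Fixed wave number: proof of Theorem 3

We first show that $\Gamma$ depends slowly on the coupling. For $t\ge1$, take a ring of $M=2t+1$ cells with $\psi_{j+M}=e^{2iqM}\psi_j$. Phase symmetry makes this boundary condition consistent with (1), and the Gaussian measure remains invariant. Since influence travels at most one cell per step, $\Gamma(t)=\mathbb E\,\bar c_q(0)c_q(t)$ holds exactly on this ring.

Multiplying the variance of the field by $\varrho$ is equivalent to replacing $g$ by $g\varrho$. Differentiating the Gaussian density at $\varrho=1$ gives

$$g\,\partial_g\Gamma(t)=-\Gamma(t)+\mathbb E\Big[\bar c_q(0)c_q(t)\sum_x(|\psi_x|^2-1)\Big]=O(\sqrt t).\tag{19}$$

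The last step uses Hölder's inequality and invariance.

Define the smoothed spectral weight

$$Z_g(\nu)=\frac1{T^2}\sum_{t,t'<T}e^{-i\nu(t-t')}\Gamma(t-t')=\int\mathcal F_T(\nu'+\omega(q)+2g-\nu)\,d\mu(\nu').$$

Then $R_q(T)\le\max_\nu Z_g(\nu)$, and (19) gives $|\partial_gZ_g|\lesssim\sqrt T/g$.

Take $T=\lceil\kappa_3g^{-2}\rceil$ and $\Delta g=\kappa_4g^{3/2}$, with constants to be chosen. Suppose that $R_q(T)>\frac12+\epsilon$ throughout $[g,g+\Delta g]$. At each coupling $g'$ in this interval, choose $\nu(g')$ with $Z_{g'}(\nu(g'))>\frac12+\epsilon$.

By (15) and the decay of $\mathcal F_T$, we have $\nu(g')=\omega(q)+2g'+O(g^{3/2})$. For large $\kappa_4$, the peak therefore moves by at least $\Delta g$ across the interval.

On the other hand,

$$\mathcal F_T(\nu-\nu_1)+\mathcal F_T(\nu-\nu_2)\le1+O\big((T|\nu_1-\nu_2|)^{-2}\big).$$

Two frequencies at which $Z_{g'}$ exceeds $\frac12+\frac\epsilon2$ thus lie within $O_\epsilon(1/T)$ of each other. So the peak moves by $O_\epsilon(1/T)$ when the coupling changes by a small multiple of $\epsilon g/\sqrt T$. Its total displacement is $O_\epsilon(\Delta g/\sqrt{\kappa_3})$, a contradiction for large $\kappa_3$.

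Hence some coupling in the interval has $R_q(T)\le\frac12+\epsilon$. Splitting a longer average into blocks and using stationarity gives

$$\sqrt{R_q(T')}\le\sqrt{R_q(T)}+T/T'.$$

Taking $T'\ge T/\epsilon$ and relabelling $\epsilon$ proves the theorem. ∎

## V. DISCUSSION AND CONCLUSION

The plateau of the EO variance observed in Ref. [1] is confirmed, but its length is not a single property of the network. Modes with $k\asymp\sqrt g$ leave it according to the law $g^2T^{4/3}$, and their ergodization time is of order $g^{-3/2}$, with no logarithmic factor. Every fixed $k\ne0$ is slower. An all-to-all coupling of the actions therefore does not imply a single thermalization time.

This is compatible with the data of Ref. [1], where one wave number was followed. The theorems suggest repeating that measurement with $k$ proportional to $\sqrt g$.

Several questions remain open. At fixed $k$ the bounds $g^{-5/3}/\log(1/g)$ and $g^{-2}$ do not match, and the upper one is proved only for some coupling in each short interval. We establish a lasting finite drop of the variance, but not its decay to zero or the $T^{-1}$ tail. For this reason we define $T_E$ by a threshold, whereas Ref. [1] extracts it from a logarithmic slope. Modes with $[q]<\sqrt g$ are not covered, and we make no claim about the SRN or the value of $T_\Lambda$.

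## APPENDIX A: COUNTING RESONANCES

Let $E_Q(p)=\omega(p)+\omega(Q-p)$. The group velocity is

$$v(p)=\omega'(p)=\frac{2\mathsf s\cos p}{\sqrt{\mathsf c^2+\mathsf s^2\cos^2p}}.$$

It is a function of $\cos p$ with derivative $\asymp1$. Since $E_Q'(p)=v(p)-v(Q-p)$, the energy $E_Q$ is a monotone function of $\cos(p-Q/2)$, with derivative of size $\asymp|Q|$. Its extreme values are $\pm2\omega(Q/2)$. Hence

$$|E_Q(p_1)-E_Q(p)|\lesssim|Q|\,|p_1-p|\,|Q-p_1-p|.\tag{A1}$$

The reverse inequality holds for small $|Q|$, where reduction modulo $2\pi$ plays no role.

Let $e$ be the distance from a level $E$ to the nearer extreme value. The same comparison with the cosine gives

$$\mathrm{meas}\{p:|E_Q(p)-E|\le\nu\}\lesssim\frac{\nu}{\sqrt{|Q|(\nu+e)}}.$$

Using $\nu/(\nu+x)=\int_x^\infty\nu(\nu+\nu')^{-2}d\nu'$, we obtain

$$\int\frac{\nu\,dp}{\nu+|E_Q(p)-E|}\lesssim\sqrt{\nu/|Q|}.\tag{A2}$$

For three quanta of total momentum $P$ we claim, uniformly in $P$ and $E$,

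$$\mathcal I(\nu):=\iint\frac{\nu\,dp\,dQ}{\nu+|E_Q(p)+\omega(P-Q)-E|}\lesssim\nu^{2/3}.\tag{A3}$$

For fixed $P\notin\pi\mathbb Z$ we claim, with a constant depending on $P$,

$$\mathcal I(\nu)\lesssim\nu\log^2(2+1/\nu).\tag{A4}$$

The two extreme values are now described by $\Phi(Q)=2\omega(Q/2)+\omega(P-Q)$, with $Q\in\mathbb R/4\pi\mathbb Z$. If $\Phi'=0$, then $P-Q\equiv\pm Q/2$, and $\Phi''=(\frac12\pm1)v'(Q/2)$. This vanishes only if $Q/2$ and $P$ both lie in $\pi\mathbb Z$. In that case $\Phi'''=-\frac34v''(Q/2)\ne0$.

We use the standard sublevel lemma [16]: if $|\Phi^{(j)}|\ge1$ on an interval, the subset where $|\Phi-E|\le\nu$ has measure $O(\nu^{1/j})$. By compactness, $\mathrm{meas}\{Q:e\le\nu\}\lesssim\nu^{1/3}$, and therefore

$$\int_{e\le\nu}|Q|^{-1/2}dQ\lesssim\nu^{1/6}.$$

Summing over dyadic values of $e$ bounds the area of a resonance shell of width $\nu$ by $O(\nu^{2/3})$. This proves (A3).

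If $P\notin\pi\mathbb Z$, all critical points of $\Phi$ are nondegenerate, and none lies at $Q\in2\pi\mathbb Z$. The last integral is then $O(\nu^{1/2})$. The shell has area $O(\nu\log(2+1/\nu))$, which proves (A4).

## APPENDIX B: PROOF OF THE PROPOSITION

Put

$$w=\rho/r,\qquad Y=\|w^{-1/2}\Psi\|,\qquad \tau=\delta^3/r.$$

Then $1\le Y<\infty$, and $|\langle H,\Psi'\rangle|\le Y\|w^{1/2}H\|$ for every $H$. The definitions give

$$\tau\le\frac1{\kappa n^6},\qquad [p_i]\ge D\ge\tau\delta,\qquad [p_i+p_j]\ge D^2/\delta\ge\tau^2\delta.\tag{B1}$$

Implied constants below do not depend on $\kappa\ge2$. We first prove (13) and (14) with an extra factor $Y$, and then show that $Y\lesssim1$.

### 1. Annihilation and pair scattering

Apply Cauchy–Schwarz to the annihilated triple, with weight $\lambda(\lambda+|\Omega|)$. By (A3),

$$\|L^-F\|^2\lesssim\int n^4\lambda^{-1/3}(\lambda+|\Omega|)|F|^2.\tag{B2}$$

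Let $V$ be the term of $L^0$ acting on one given pair. Fix the other momenta and the pair momentum $Q$ modulo $\pi$, and put $\bar Q=\min([Q],\delta)$. Let $\rho_*\le\rho$ be defined as in (12), using only $\delta$ and the distances that are now fixed.

We have $\rho=\rho_*$ outside a set of relative momenta of measure $O(n\delta)$. Since $\rho_*\ge\delta^3$, (A2) bounds the integral of $w$ over the relative momentum by $O(n\sqrt{\rho_*/\bar Q})$. Cauchy–Schwarz with weight $\nu(\nu+|\Omega|)$, and (A2) again, give

$$\|w^{1/2}VF\|^2\lesssim\int\frac n{\bar Q}\Big(\frac{\rho_*}{\nu}\Big)^{1/2}(\nu+|\Omega|)|F|^2.\tag{B3}$$

This holds for $\nu=\rho_*$ and for $\nu=\lambda$, and the kernel need not be symmetric.

### 2. Creation outside the screened channel

Fix an incoming configuration and a parent $p$. Unmarked weights refer to this configuration, and the subscript "out" refers to the new one. Set

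$$Q_*=\tau^{10}\delta^2/[p]\le\tau^9\delta,\qquad h=\sqrt{\lambda\delta}\le\delta^2\tau^{-1/2}.$$

Split $L^+=L^+_{\rm s}+L^+_{\rm u}$, where the screened part $L^+_{\rm s}$ has $|p-p_3|\le Q_*$. We show that on the remaining part

$$\iint w_{\rm out}\,dp_1dp_2\lesssim n\,r^{2/3}.\tag{B4}$$

Let $\Delta=\omega(p_1)+\omega(p_2)+\omega(p_3)-\omega(p)$. Since $|\Delta|\le|\Omega_{\rm out}|+r$,

$$w_{\rm out}\lesssim\sum_\gamma\frac{\gamma}{\gamma+|\Delta|}.$$

The sum contains $\gamma=r$, and $\gamma=h^2/d$ for each distance $d<D$ that involves a new quantum. There are $O(n)$ terms. The first contributes $O(r^{2/3})$ by (A3).

Every new distance is $[p_i-y]$ or $(\delta[p_i-y])^{1/2}$, for some $i\le3$ and a fixed $y$. At fixed $p_i$, the other two new quanta have total momentum $p-p_i$ modulo $\pi$. By (A2), integration over them gives $O(\sqrt{\gamma/[p_i-p]})$. There are three cases.

**(i) A pair of opposite type.** The contribution is at most of order

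$$\sqrt\lambda\,\delta^{1/4}\int_{[p_i-y]<\delta}[p_i-y]^{-1/4}[p_i-p]^{-1/2}dp_i\lesssim h.$$

**(ii) A single new quantum, or a new and an old quantum of equal type.** Here $y=0$ or $y=-p_j$, so $[y-p]\ge D^2/\delta$ by (B1). The contribution is at most of order

$$h\int_{[p_i-y]<D}[p_i-y]^{-1/2}[p_i-p]^{-1/2}dp_i\lesssim h\log(1/\tau).$$

**(iii) The new pair.** Now $Q=p_1+p_2$, $[Q]<D$ and $\gamma=h^2/[Q]$.

If $Q$ is near $\pi$, then (A2) gives a total of $O(h)$.

If $Q$ is near $0$ and $p_3=p+\pi-Q$, then $\Delta=-2\omega(p)+O(|Q|)$, while $|2\omega(p)|\gtrsim D$. The integral over $p_1$ is therefore $O(\sqrt{\gamma/D})$ when $|Q|$ is below a small multiple of $D$. For larger $|Q|$, (A2) gives the same bound. The total is again $O(h)$.

It remains to treat $p_3=p-Q$ with $Q_*<|Q|<D$. The two zeros in (A1) are separated by $|2p-Q|\ge[p]$. Use (A2), and separately $\gamma/(\gamma+|\Delta|)\le(\gamma/|\Delta|)^{3/4}$. The contribution is at most of order

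$$\int_{Q_*}^{D}\min\Big\{\frac hQ,\ \Big(\frac hQ\Big)^{3/2}[p]^{-1/2}\Big\}dQ\lesssim h\Big(1+\log_+\frac h{[p]Q_*}\Big)\lesssim h\log(1/\tau).$$

Since $h\le r^{2/3}\tau^{1/6}$, each contribution is $O(r^{2/3})$. This proves (B4), and hence

$$|\langle L^+_{\rm u}F,\Psi'\rangle|\lesssim Y\|n^3r^{1/3}F\|.\tag{B5}$$

### 3. Screening

For $|Q|\le Q_*$, consider triples $(p_1,\,Q-p_1,\,p-Q)$ with $|p_1-p|\le\delta$. Apart from $[Q]$, there are $2(n+1)$ brackets that involve $p_1$ or $p_2=Q-p_1$. Let $\mathcal P$ be the set of $p_1$ for which all of them are at least $\delta/(8n)$. Then $\mathrm{meas}\,\mathcal P\ge\delta$.

Define the operator $J$ by replacing each parent $a^\dagger(p)$ in turn with

$$\frac12\int_{|Q|\le Q_*}\frac{dQ}\pi\int_{\mathcal P}\frac{dp_1}{\mathrm{meas}\,\mathcal P}\;a^\dagger(p_1)\,a^\dagger(Q-p_1)\,b^\dagger(p-Q),$$

and likewise with $a$ and $b$ exchanged.

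Let $V_0JF$ be the part of $L^0JF$ that acts on the new pair. By (7), it equals $L^+_{\rm s}F$ with the amplitude $I(\cdot,\cdot;p,Q-p)$ replaced by the average of $I(\cdot,\cdot;p_1,Q-p_1)$ over $\mathcal P$. These amplitudes differ by $O(\delta)$. We obtain the screening identity

$$L^+_{\rm s}F=LJF-(L^0-V_0)JF-L^-JF-L^+JF+O(\delta\|n^2F\|).\tag{B6}$$

On the configurations created by $J$, (A1) gives $|\Delta|\lesssim Q_*\delta(\delta+[p])\lesssim\delta^3$. By (B1) and the choice of $\mathcal P$, all brackets except $[Q]$ are $\gtrsim\tau^2\delta$. Therefore

$$|\Omega_{\rm out}|\lesssim r,\qquad \rho_{\rm out}\lesssim\lambda\delta/|Q|,\qquad r_{\rm out}\lesssim r\delta/|Q|.$$

The kernel of one replacement is $O(\delta^{-1}|F|)$. So for $0\le a<1$, integrating $(\delta/|Q|)^a$ against its square over the new momenta gives

$$O\big(\tau^{9(1-a)}|F|^2\big).\tag{B7}$$

The sum over parents and the factorials add a factor $O(n^4)$ to squared norms.

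We now pair (B6) with $\Psi'$, using $r=\delta^3/\tau$ and $n^6\tau\le1$. For the first term, (8) and (B7) with $a=0$ give

$$|\langle LJF,\Psi'\rangle|^2\lesssim\int n^4\tau^9\big(g^{-2}r^2+g^2n^8\big)|F|^2\lesssim\delta^2\|F\|^2.$$

In the second term the scattered pair has $\bar Q\gtrsim\tau^2\delta$. Use (B3) with $\nu=\lambda$, and (B7) with $a=\frac12$:

$$\|w^{1/2}(L^0-V_0)JF\|^2\lesssim\int n^9\,\frac r{\tau^2\delta}\,\tau^{9/2}|F|^2\lesssim\delta^2\|F\|^2.$$

For the third term, (B2) gives

$$\|L^-JF\|^2\lesssim\int n^8\delta^{-1}r\,\tau^9|F|^2\lesssim\delta^2\|F\|^2.$$

For the fourth term, let $\mathcal M$ be the best constant in $|\langle L^+F,\Psi'\rangle|\le\mathcal M\|n^3r^{1/3}F\|$. It is finite, since $r\ge z$ and $\|L^+F\|\lesssim\|n^2F\|$. By (B7) with $a=\frac23$,

$$\|n^3r^{1/3}JF\|^2\lesssim\int n^{10}r^{2/3}\tau^3|F|^2\le\kappa^{-2}\|n^3r^{1/3}F\|^2.$$

Since $\delta\le r^{1/3}$, these bounds and (B5) imply $\mathcal M\lesssim Y+\mathcal M/\kappa$. For large $\kappa$ we conclude that

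$$\mathcal M\lesssim Y.\tag{B8}$$

### 4. Closing the estimate

Combine (B2), (B8) and (B3) with $\nu=\rho_*$. Using $1/\bar Q\le\rho/(\lambda\delta)$ and $\lambda=n^6z$, we find

$$g|\langle LF,\Psi'\rangle|\lesssim Y\big[(\delta^3/z)^{2/3}+(\delta^3/z)^{1/2}\big]\,\|(\rho r)^{1/2}F\|.\tag{B9}$$

Finally, use (8) with the test vector

$$F=\mathbf 1_{|\Omega|\ge\rho}\;\frac{|\Omega|}{\rho}\;\frac{\Psi'}{1-e^{-i\Omega}}.$$

It has finitely many degrees, because $\rho\le\pi$ on its support. It satisfies $\|n^4F\|\lesssim1/z$ and $\|(\rho r)^{1/2}F\|\lesssim Y$. Moreover,

$$\langle(1-e^{-i\Omega})F,\Psi'\rangle=\int_{|\Omega|\ge\rho}\frac{|\Omega|}\rho|\Psi|^2\ge Y^2-2.$$

Equations (8) and (B9) therefore give $Y^2\lesssim1+\kappa^{-1/2}Y^2$. For large $\kappa$ this forces $Y\lesssim1$. Equations (B8) and (B9) then become (13) and (14). ∎
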